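# A short proof of Stange's curve–net theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stange proved that non-degenerate elliptic nets over a field, up to scaling, correspond bijectively to Weierstrass cubics with marked points. We give a short algebraic proof, valid in every rank and characteristic and for singular cubics. It uses only the group law and rational functions on a single cubic.

## 1. Introduction

### 1.1. The theorem

Let $K$ be a field and $n\ge1$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$ and put $e=e_1$. The *length* of $v\in\mathbb Z^n$ is $|v|=\sum|v_i|$. The *unit vectors* are the $\pm e_i$.

An *elliptic net* is a map $W:\mathbb Z^n\to K$ such that $W(0)=0$ and, for all $p,q,r,s$,

$$
\begin{aligned}
&W(p+q+s)W(p-q)W(r+s)W(r)\\
{}+{}&W(q+r+s)W(q-r)W(p+s)W(p)\\
{}+{}&W(r+p+s)W(r-p)W(q+s)W(q)=0 .
\end{aligned}\tag{1}
$$

It is *non-degenerate* if $W(v)\ne0$ whenever $|v|\in\{1,2\}$, and also $W(3e)\neq0$ when $n=1$. To *scale* $W$ is to multiply it by a quadratic form $\prod_{i\le j}c_{ij}^{v_iv_j}$ with $c_{ij}\in K^*$. A net is *normalised* if $W(e_i)=1$ for all $i$ and $W(e_i+e_j)=1$ for all $i<j$.

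A *tuple* $(C,\mathbf P)$ consists of a projective cubic over $K$, possibly singular,
$$C:\ y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,$$
and points $P_1,\dots,P_n$ in its group $C_{ns}(K)$ of non-singular points. We write $O$ for the identity and
$$\bar v=v_1P_1+\dots+v_nP_n .$$
The tuple is *appropriate* if $\bar v\ne O$ whenever $|v|\in\{1,2\}$, and also $3P_1\ne O$ when $n=1$. A change of variables $(x,y)\mapsto(x+\alpha,\ y+\beta x+\gamma)$ over $K$ is called *unihomothetic*.

**Theorem** (Stange [St1, Theorem 7.4]). *There is an explicit bijection between non-degenerate nets $W:\mathbb Z^n\to K$ modulo scaling and appropriate tuples $(C,\mathbf P)$ modulo unihomothetic changes of variables. It has the following properties.*

**(a)** *$W$ corresponds to $(C,\mathbf P)$ if and only if*
$$W(v)=0\iff\bar v=O\tag{2}$$
*and, whenever $\bar p,\bar q\neq O$,*
$$\frac{W(p+q)W(p-q)}{W(p)^2W(q)^2}=x(\bar q)-x(\bar p),\qquad \frac{W(2p)}{W(p)^4}=y(\bar p)-y(-\bar p).\tag{3}$$

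**(b)** *For $\lambda\in K^*$, the homothety $(x,y)\mapsto(\lambda^2x,\lambda^3y)$ of tuples corresponds to multiplying $W(v)$ by $\lambda^{g(v)}$, where $g(v)=\sum_i v_i^2-\sum_{i<j}v_iv_j-1$.*

**(c)** *Let $W$ correspond to $(C,\mathbf P)$, let $T:\mathbb Z^m\to\mathbb Z^n$ be a homomorphism, and put $Q_i=\overline{Te_i}$. Then $W\circ T$ is non-degenerate if and only if $(C,\mathbf Q)$ is appropriate, and in that case they correspond.*

Part (c) is a precise form of the assertion in [St1] that the bijection is an order isomorphism. Tuples on the same curve are compared by inclusion of the groups their points generate. For nets, $W'\le W$ means that $W'$ is a scaling of some $W\circ T$. By (c) these two preorders correspond, and homotheties clearly preserve them. Restriction to a subgroup is the case of injective $T$. Other $T$ must be allowed, because $(C,P,2P)\le(C,P)$ for $P$ of infinite order.

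A net is called non-singular when its curve is, so non-singular nets correspond to elliptic curves by definition.

### 1.2. Earlier work

The rank one case goes back to Ward [Wa] and Swart [Sw]. The only complete proof in all ranks that I know of is Stange's. It takes over twenty journal pages and has three parts.

1. Laurentness theorems show that finitely many values determine a net. There are separate arguments in ranks $1$, $2$, $3$ and higher, using dozens of tabulated instances of (1).
2. Nets are built over $\mathbb C$ from the sigma function. They are carried to other fields by a study of valuations on powers of the universal Weierstrass curve.
3. The curve is recovered by formulas in ranks $1$ and $2$, and then by induction on the rank.

Some ingredients have algebraic treatments. In rank one, van der Poorten and Swart [PS] and Xu [Xu] prove the recurrences without analysis. On smooth curves, Mazur and Tate [MT, Appendix I] and Stange [St2] normalise division polynomials by leading coefficients, a device we also use. Robert [Ro] relates nets to the cubical structures of Breen [Br], and Lemma 3 below is an elementary form of the symmetry behind those structures.

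Three further ideas used here have precedents. Identity (7) is a form of Swart's translation invariant (see [Xu, §5]). Rule (i) in §5 is close to a computation of Akbary, Bleaney and Yazdani [ABY, §2]. Reading (1) as a Plücker relation is classical.

### 1.3. What is new

The new contribution is the proof, which replaces each of the three parts by a short direct argument.

- **Net to curve (§3).** Two ratios $X,Y$ of values of $W$ satisfy a Weierstrass equation. The equation comes from regrouping a product of six factors.
- **Curve to net (§4).** We prescribe the second differences of $W$ using chords and tangents. Then (1) holds because the functions with two given poles form a space of dimension at most two.
- **Uniqueness (§5).** One induction on length handles all ranks.

No complex analysis, universal curve, Laurentness theorem or induction on the rank is needed, and no result of [St1] is used. We assume only the basic facts on Weierstrass cubics [Si, III.1–III.3]: $C$ is geometrically irreducible, it has at most one singular point, and the chord and tangent formulas make $C_{ns}$ an algebraic group. The Laurentness and integrality results of [St1] are not part of the theorem, and we do not reprove them.

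## 2. Preliminaries

*Nets are odd.* Taking $(p,q,r,s)=(v,v,0,0)$ in (1) gives $W(v)^3(W(v)+W(-v))=0$. Together with the same equation for $-v$, this gives $W(-v)=-W(v)$.

*Scaling.* Every quadratic form $F:\mathbb Z^n\to\mathbb Z$ satisfies
$$F(p+q+s)+F(p-q)=F(p+s)+F(p)+F(q+s)+F(q)-F(s).$$
So scaling multiplies the three terms of (1) by the same factor, and takes nets to nets. A non-degenerate net has exactly one normalised scaling, given by $c_{ii}=1/W(e_i)$ and $c_{ij}=W(e_i)W(e_j)/W(e_i+e_j)$.

*Normal form.* In an appropriate tuple the tangent at $P_1$ is not vertical. So exactly one unihomothetic change moves $P_1$ to $(0,0)$ and its tangent to $y=0$. Each class therefore has a unique representative in the *normal form*
$$y^2+a_1xy+a_3y=x^3+a_2x^2,\qquad P_1=(0,0).\tag{4}$$
Intersecting with $y=0$ shows that $-2P_1=(-a_2,0)$.

Throughout, put $u=e_2$ if $n\ge2$ and $u=2e$ if $n=1$. A non-degenerate net is non-zero at $u$ and $u\pm e$. In an appropriate tuple, the four points $O,P_1,-P_1,\bar u$ are distinct.

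## 3. From a net to a curve

Let $W$ be a non-degenerate net and let $N=\{v:W(v)\ne0\}$. For $a\in N$ define functions on $N$ by
$$\Phi_a(v)=\frac{W(v+a)}{W(v)W(a)},\qquad X=\Phi_e\Phi_{-e},\qquad Y=\Phi_{-e}^2\Phi_{2e},\qquad Y^*=\Phi_e^2\Phi_{-2e}.$$
Since $\Phi_a(-v)=-\Phi_{-a}(v)$, we have $X(-v)=X(v)$ and $Y(-v)=-Y^*(v)$. Also $X(e)=Y(e)=Y(-2e)=0$. Scaling $W$ multiplies $\Phi_a(v)$ by a factor that is multiplicative in $a$, so it does not change $X$, $Y$ or $Y^*$.

For $p,q\in N$, the instances $(p,q,e,0)$ and $(p+e,p-e,e,0)$ of (1) read
$$\frac{W(p+q)W(p-q)}{W(p)^2W(q)^2}=X(q)-X(p),\qquad\frac{W(2p)}{W(p)^4}=Y(p)-Y(-p).\tag{5}$$
The first of these can be written
$$\Phi_a\Phi_{-a}=X-X(a)\qquad(a\in N).\tag{6}$$

**Proposition 1.** *There are unique $a_1,a_3\in K$ such that*
$$Y^*=Y+a_1X+a_3 .\tag{7}$$
*With $a_2=-X(2e)$, the curve (4) and the points $P_i=(X(e_i),Y(e_i))$ form an appropriate tuple. We denote it by $\Gamma(W)$.*

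*Proof.* Let $(a,b,c)$ and $(a',b',c)$ be triples of elements of $N$, each with sum $0$. Take $(p,q,r,s)=(-a,-a',v,-c)$ in (1) and divide by $W(v)^2W(a)W(b)W(a')W(b')$. The result is
$$\Phi_a\Phi_b-\Phi_{a'}\Phi_{b'}=\kappa\,\Phi_{-c}$$
with $\kappa$ independent of $v$. Multiplying by $\Phi_c$ and using (6), we get
$$\Phi_a\Phi_b\Phi_c-\Phi_{a'}\Phi_{b'}\Phi_c\in KX+K .$$
In the chain of triples
$$(-e,-e,2e),\quad(-e,\,u,\,e-u),\quad(e,\,u,\,-e-u),\quad(e,e,-2e),$$
neighbours share an entry. Hence $Y^*-Y\in KX+K$, which is (7). The coefficients are unique because $X(e)=0\neq X(u)$.

Now (6) and (7) give the Weierstrass equation:
$$Y(Y+a_1X+a_3)=YY^*=(\Phi_e\Phi_{-e})^2\,\Phi_{2e}\Phi_{-2e}=X^2(X+a_2).$$
So the $P_i$ lie on the curve (4), and $P_1=(0,0)$.

By (5) and (7), the value of $2y+a_1x+a_3$ at $P_i$ is $W(2e_i)/W(e_i)^4\neq0$. Thus $P_i$ is non-singular and $2P_i\neq O$. By (5), the $P_i$ have distinct $x$-coordinates, so $P_i\ne\pm P_j$ for $i\neq j$. If $n=1$, then $a_2=-X(u)\neq0$, so $-2P_1\ne P_1$. ∎

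## 4. From a curve to a net

**Proposition 2.** *Let $(C,\mathbf P)$ be an appropriate tuple in normal form. There is a normalised net $W$ that satisfies (2) and has $\bar v=(X(v),Y(v))$ whenever $\bar v\ne O$. In particular, $W$ is non-degenerate and $\Gamma(W)=(C,\mathbf P)$.*

The last sentence follows from the one before it, because $-(x,y)=(x,-y-a_1x-a_3)$ and $x(2P_1)=-a_2$. We construct $W$ after fixing some conventions.

### 4.1. Functions on the cubic

Points and rational functions are taken over $\overline K$. When we write $\operatorname{div}f=D$, the divisor $D$ is supported on $C_{ns}$, and we also assert that $f$ is regular and non-zero at the singular point, if there is one. With this convention the following three facts hold for all Weierstrass cubics.

**(F1)** For affine $P,Q\in C_{ns}$ we have $\operatorname{div}(x-x(P))=(P)+(-P)-2(O)$. If $P+Q\neq O$, the equation of the chord or tangent through $P,Q$ has divisor $(P)+(Q)+(-P-Q)-3(O)$.

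Indeed, these lines miss the singular point, since a line through it meets $C$ there at least twice.

**(F2)** A divisor determines its function up to a constant. For $Q\in C_{ns}$, the functions that are regular apart from poles bounded by $(O)+(Q)$ form a space of dimension at most $2$.

Indeed, the functions regular away from $O$ are spanned by the $x^i$ and $x^iy$, whose pole orders $0,2,3,\dots$ are distinct. So a function with at most a simple pole at $O$, and regular elsewhere, is constant. Allowing one more pole raises the dimension by at most one.

**(F3)** Translation by $P\in C_{ns}$ is an automorphism of $C$, so translating a function translates its divisor.

Indeed, for $P\neq O$ the addition formulas have only powers of $x-x(P)$ as denominators, so they are regular at the singular point. Translation by $-P$ is the inverse.

Use the uniformiser $t=x/y$ at $O$, so that $x=t^{-2}+\cdots$ and $y=t^{-3}+\cdots$. For a non-zero function $f$ defined over $K$, define $f^\flat:\mathbb Z^n\to K^*$ by
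$$f^\flat(v)=\text{the leading coefficient of the $t$-expansion of }z\mapsto f(z+\bar v)\text{ at }O .$$
The map $f\mapsto f^\flat$ is multiplicative, and it turns translation by $\bar a$ into translation by $a$. If $f$ is regular and non-zero at $\bar v$, then $f^\flat(v)=f(\bar v)$.

### 4.2. A discrete sigma function

Let $\mu_{ij}$ be the slope of the line through $P_i$ and $P_j$ (the tangent if $i=j$). Put
$$g_{ij}=\frac{y-y(P_i)-\mu_{ij}\,(x-x(P_i))}{(x-x(P_i))(x-x(P_j))}.$$
Then $g_{ij}=g_{ji}$, and by (F1)
$$\operatorname{div}g_{ij}=(O)+(-P_i-P_j)-(-P_i)-(-P_j),\qquad g_{ij}=t+\cdots.\tag{8}$$

**Lemma 3.** *For all $i,j,k$, we have $g_{ij}(z+P_k)\,g_{ik}(z)=g_{ik}(z+P_j)\,g_{ij}(z)$.*

*Proof.* Put $P=P_i$. The slope $\mu(z)=(y(z)-y(P))/(x(z)-x(P))$ is regular on $C_{ns}\setminus\{O,-P\}$. The rational function
$$G(w,z)=\frac{\mu(z)-\mu(w)}{x(z)-x(w)}$$
is symmetric in $w$ and $z$, and $g_{ij}=G(P_j,\cdot)$. For any $w\in C_{ns}\setminus\{O,-P\}$, the function $G(w,\cdot)$ satisfies (8) with $w$ in place of $P_j$.

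Put $Q=P_j$ and consider the equation
$$G(Q,z+w)\,G(w,z)=G(w,z+Q)\,G(Q,z).$$
As functions of $z$, both sides have divisor $(O)+(-P-Q-w)-(-P)-(-Q-w)$. For all but finitely many $w$, their leading terms at $O$ are $G(Q,w)\,t$ and $G(w,Q)\,t$, which are equal. By (F2) the equation holds for those $w$, so it is an identity of rational functions of $(w,z)$. Both sides are regular at $(P_k,z)$ for all but finitely many $z$, so we may put $w=P_k$. ∎

**Lemma 4.** *There is a map $\sigma:\mathbb Z^n\to K^*$ with*
$$\sigma(0)=1,\qquad\sigma(\pm e_i)=\pm1,\qquad\sigma(e_i+e_j)=1\quad(i\ne j),$$
*such that for all $a,b\in\mathbb Z^n$ some function $g_{a,b}$ defined over $K$ satisfies*
$$\operatorname{div}g_{a,b}=(O)+(-\bar a-\bar b)-(-\bar a)-(-\bar b),\qquad g_{a,b}^\flat(v)=\frac{\sigma(v)\,\sigma(v+a+b)}{\sigma(v+a)\,\sigma(v+b)}.\tag{9}$$

*Proof.* For $h:\mathbb Z^n\to K^*$ write $\Delta_jh(v)=h(v+e_j)/h(v)$. Suppose $f_1,\dots,f_n:\mathbb Z^n\to K^*$ satisfy $\Delta_kf_j=\Delta_jf_k$. Then there is an $h$ with $h(0)=1$ and $\Delta_jh=f_j$ for all $j$. It is obtained by multiplying along lattice paths from $0$; the hypothesis says that the product around each unit square is $1$.

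We apply this twice. Lemma 3 gives $\Delta_kg_{ij}^\flat=\Delta_jg_{ik}^\flat$, so there are $h_i$ with $h_i(0)=1$ and $\Delta_jh_i=g_{ij}^\flat$. Since $g_{ij}=g_{ji}$, there is then a $\sigma$ with $\sigma(0)=1$ and $\Delta_i\sigma=h_i$. It has $\sigma(e_i)=1$ and $\sigma(e_i+e_j)=g_{ij}^\flat(0)=1$.

Multiply $\sigma$ by $\prod_i c_i^{v_i(v_i-1)/2}$ and $g_{ii}$ by $c_i$, choosing $c_i\in K^*$ so that $\sigma(-e_i)$ becomes $-1$. Now $\sigma$ has all the stated values, and (9) holds for $(a,b)=(e_i,e_j)$.

For fixed $a$, the set of $b$ for which (9) can be satisfied is closed under subtraction: take
$$g_{a,b-c}(z)=(g_{a,b}/g_{a,c})(z-\bar c).$$
So (9) can be satisfied for $a=e_i$ and all $b$. Since (9) is symmetric in $a$ and $b$, the same argument extends it to all $a$. ∎

### 4.3. Proof of Proposition 2

Define
$$W(v)=\begin{cases}\sigma(v)&\text{if }\bar v\ne O,\\0&\text{if }\bar v=O,\end{cases}\qquad\qquad M_s(p,q)=W(p+q+s)\,W(p-q).$$
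Then $W$ is normalised and satisfies (2).

**Step 1: for each $s$, the matrix $M_s$ has rank at most $2$.** Let $D=(O)+(-\bar s)$, and let $L$ be the space of functions with poles bounded by $D$. By (F2), $\dim L\le2$. The function $f_q=1/g_{q+s,-q}$ has divisor $(\bar q)+(-\bar q-\bar s)-D$, so it lies in $L$.

Let $d_p$ be the multiplicity of $\bar p$ in $D$. Define a linear form on $L$ by
$$\ell_p(f)=\sigma(p)\,\sigma(p+s)\cdot\bigl(\text{coefficient of }t^{-d_p}\text{ in }f(z+\bar p)\bigr).$$
We claim that $M_s(p,q)=\ell_p(f_q)$. If $\bar p=\bar q$ or $\bar p=-\bar q-\bar s$, both sides are $0$. Otherwise the coefficient in question is the leading coefficient $f_q^\flat(p)$, and the claim is (9). Hence $\operatorname{rank}M_s\le\dim L\le2$.

**Step 2: $W$ is odd.** Let $N=\{v:\bar v\ne O\}$ and put $\chi(v)=-W(-v)/W(v)$ on $N$. Suppose $p,q,p+q\in N$. The diagonal of $M_s$ is zero, so its principal minor on the indices $0,p,-q$ is
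$$W(s+p)W(s-q)W(s+p-q)\,\bigl[W(-p)W(-q)W(p+q)+W(p)W(q)W(-p-q)\bigr].$$
This vanishes by Step 1. Since $\bar s$ takes at least four values, we can choose $s$ so that the first three factors are non-zero. Thus $\chi(p+q)=\chi(p)\chi(q)$.

We have $\chi=1$ on unit vectors. For $v\in N$ with $|v|\ge2$, write $v=w+a+b$ with $a,b$ unit vectors and $|w|=|v|-2$. Both $b$ and $a+b$ lie in $N$. So does at least one of $w+a$ and $w$, since $\bar a\neq O$. Hence $v$ is a sum of two shorter elements of $N$, and $\chi(v)=1$ by induction.

**Step 3: $W$ is a net.** By Steps 1 and 2, $M_s$ is alternating of rank at most $2$. Its principal minor on the indices $p,q,r,0$ therefore vanishes. That minor is the square of the Pfaffian
$$M_s(p,q)M_s(r,0)+M_s(q,r)M_s(p,0)+M_s(r,p)M_s(q,0),$$
which is the left side of (1).

**Step 4: the coordinates.** In normal form,
$$\operatorname{div}x=(P_1)+(-P_1)-2(O),\qquad\operatorname{div}y=2(P_1)+(-2P_1)-3(O).$$
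So $x$ and $y$ are constant multiples of $1/g_{e,-e}$ and $1/(g_{-e,-e}\,g_{2e,-2e})$ respectively. The constants are fixed by $x^\flat(0)=y^\flat(0)=1$, and (9) gives
$$x^\flat(v)=-\frac{\sigma(v+e)\sigma(v-e)}{\sigma(v)^2},\qquad y^\flat(v)=\frac{\sigma(v-e)^2\sigma(v+2e)}{\sigma(2e)\,\sigma(v)^3}.$$
Let $v\in N$. If $\bar v=\pm P_1$, then $x(\bar v)=0=X(v)$. Otherwise $x(\bar v)=x^\flat(v)=X(v)$. In the same way $y(\bar v)=Y(v)$, both sides being $0$ when $\bar v\in\{P_1,-2P_1\}$. ∎

## 5. A net is determined by a few values

Call the following vectors *seeds*: all vectors of length at most $2$, the vectors $a+2e$ with $a$ a unit vector, and $4e$.

**Proposition 5.** *Let $W,W'$ be non-degenerate nets that agree on the seeds. If the zeros of $W'$ form a subgroup, then $W=W'$.*

*Proof.* Call $v$ *known* if $W(v)=W'(v)$. If $v$ is known, so is $-v$. Putting $r=-d$ and $s=c+d$ in (1) gives

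$$
\begin{aligned}
W(p+q+c+d)\,W(p-q)W(c)W(d)={}&W(p)W(p+c+d)W(q+c)W(q+d)\\
&-W(q)W(q+c+d)W(p+c)W(p+d).
\end{aligned}
$$

Call this relation $R(p,q,c,d)$. It shows that $p+q+c+d$ is known, provided that the other eleven arguments are known and $W'$ is non-zero at $p-q$, $c$ and $d$. In the rest of the proof, $a,b,c,d$ denote unit vectors.

*Length 3.* The relations $R(a,b,2c,-c)$ and $R(a+b,a,e,-e)$ give two rules.

- (i) If $a\ne b$, and $a+2c$ and $b+2c$ are known, then $a+b+c$ is known.
- (ii) If both $a+b\pm e$ are known, then $2a+b$ is known.

Rule (i) with $c=\pm e$, followed by (ii), shows that $2a+b$ is known whenever $a\neq b$. Since $3e$ is a seed, all $2a\pm e$ are now known, and (ii) gives $3a$. Thus every $a+2c$ is known, and (i) gives the remaining vectors of length $3$.

*Length 4.* For $a+b+c+d$ with $a\neq b$, use $R(a,b,c,d)$. Then for $4a$ with $a\ne\pm e$, use $R(3a,a,e,-e)$. The vector $4e$ is a seed.

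*Length $m\ge5$.* Assume that all shorter vectors are known. Write $v=w+a+b+c+d$ with $|w|=m-4\geq1$, and consider
$$R(w+a,\,b,\,c,\,d)\qquad\text{and}\qquad R(w,\,a+b,\,c,\,d).$$
In both, every argument other than $v$ has length less than $m$. The two values of $p-q$ are $w-b\pm a$. They differ by $2a$, so they are not both zeros of $W'$. Hence one of the two relations shows that $v$ is known. ∎

## 6. Proof of the theorem

**The bijection.** By §2 it suffices to show that $\Gamma$ is a bijection from normalised non-degenerate nets to appropriate tuples in normal form. Proposition 2 shows that it is surjective.

For injectivity, we first check that $\Gamma(W)$ determines a normalised net $W$ on the seeds. The tuple gives $(X,Y)$ at each $e_i$, and at $-2e$, where the value is $(-a_2,0)$. By (7) it also gives $(X,Y)$ at $-e_i$ and at $2e$. Then (5) gives $W(e_i-e_j)$, $W(2e_i)$, $W(3e)$ and $W(4e)$. For a unit vector $a\ne e$, the definition of $Y(a)$ gives $W(a+2e)$.

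Now let $W'$ be the net that Proposition 2 attaches to $\Gamma(W)$. Since $\Gamma(W')=\Gamma(W)$, the two nets agree on the seeds. The zeros of $W'$ form a subgroup by (2). So $W=W'$ by Proposition 5, and $\Gamma$ is injective.

**(a)** Conditions (2) and (3) are unaffected by scaling and by unihomothetic changes. The net $W'$ of Proposition 2 satisfies them, by (5).

Conversely, let $W$ be a normalised net that satisfies them for the same tuple. The first formula of (3) at $(e_i,e_j)$ gives $W(e_i-e_j)$. The second gives $W(2e_i)$ and $W(4e)$. The first at $(a+e,e)$, for a unit vector $a\neq-e$, then gives $W(a+2e)$. So $W$ and $W'$ agree on the seeds, and $W=W'$.

**(b)** The homothety multiplies the right sides of (3) by $\lambda^2$ and $\lambda^3$. Replacing $W$ by $\lambda^{-1}W$ does the same to the left sides. Since $\lambda^{g(v)}W(v)$ is a scaling of $\lambda^{-1}W$, the claim follows from (a).

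**(c)** The map $W\circ T$ is a net, and it inherits (2) and (3) for the tuple $(C,\mathbf Q)$. The first assertion follows from (2), and the second from (a). ∎

**Remark.** Both directions are explicit. Proposition 1 gives the tuple from the net. In the other direction, (3) gives the values on the seeds and §5 computes the rest. The bijection is the same as Stange's, because her nets satisfy (2) and (3) by [St1, Propositions 3.8 and 4.3, Lemma 4.2, Corollary 5.2].

**Example.** The normalised net in [St1, Figure 1] has $W(2,0)=1$, $W(3,0)=-3$, $W(-1,1)=-1$, $W(2,1)=2$ and $W(-2,1)=1$. Proposition 1 gives the curve $y^2-4xy+y=x^3-3x^2$ with points $(0,0)$ and $(1,2)$. Substituting $y+2x$ for $y$ recovers Stange's curve $y^2+y=x^3+x^2-2x$ with points $(0,0)$ and $(1,0)$.
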